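\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Mixtures of Families and the Equality Case of Frankl's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl's conjecture asserts that every union-closed family with a nonempty member has an element in at least half of its sets. In 1992 Poonen made the formally stronger conjecture that, up to duplicated elements, every such family other than a power set has an element in more than half of its sets. We prove that the two conjectures are equivalent. Our tool turns a suitable convex combination of union-closed families, of the kind supplied by a Farkas certificate, into a single union-closed family with nearly the same frequencies. It also shows that Frankl's conjecture is equivalent to its weighted version from Polymath11, to a conjecture of Das and Wu, to the existence of entropy-increasing couplings, and to a hierarchy of conjectures of Bouchard. A related construction disproves another conjecture of Bouchard.
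\end{abstract}

\section{Introduction}
A nonempty finite family $\F$ of finite sets is \emph{union-closed} (UC) if the union of any two members is a member. The \emph{frequency} of an element is the proportion of members that contain it. Frankl's conjecture says that every UC family $\F\neq\{\emptyset\}$ has an element of frequency at least $1/2$. Bruhn and Schaudt \cite{BS} survey its history. Gilmer \cite{Gilmer} obtained the first constant lower bound, which was soon raised to $(3-\sqrt5)/2$ in \cite{AHS,CL,Sawin}. Dependent couplings improve it slightly \cite{Sawin,Yu,Cambie,Liu}, and Jiang \cite{Jiang} reports a computer-assisted bound of $0.38288525$.

Many stronger statements have been proposed, often in the hope that they are easier to prove. Poonen \cite{Poonen} conjectured that power sets are essentially the only extremal families. The Polymath11 project \cite{Polymath} considered weights on the members of a family. Das and Wu \cite{DW} conjectured that the $k$th largest frequency in a large family is at least $1/2-o(1)$, and proved the bound $(3-\sqrt5)/2-o(1)$. Bouchard \cite{Bouchard} replaced the single element by a set of prescribed size.

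Some strengthenings are false. For instance, Wang \cite{Wang} recently showed that no constant bound survives for weights that satisfy only $w(\emptyset)=0$ and $w(S\cup T)\ge\min\{w(S),w(T)\}$. Others follow from Frankl's conjecture by a short argument, as Das and Wu \cite{DW} observed for Nagel's conjecture. To our knowledge, none of the four proposals in the previous paragraph was known to be of either kind. Our contributions are as follows.
\begin{itemize}
\item We prove that Poonen's conjecture on extremal families is equivalent to Frankl's conjecture (Theorem~\ref{extremal}).
\item We prove the same for the conjecture of Das and Wu, with an explicit error term (Theorem~\ref{kth}), and for Bouchard's hierarchy (Theorem~\ref{chain}). The latter answers his question about these conjectures.
\item We prove that every frequency bound for UC families holds, with the same constant, for monotone weights, and that it is witnessed by a coupling of two samples (Theorem~\ref{weights}). Thus the weighted conjecture is also equivalent to Frankl's, and the entropy method with arbitrary couplings loses nothing.
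\item We disprove Bouchard's conjecture on families covered by two elements (Theorem~\ref{counter}).
\end{itemize}
We do not prove Frankl's conjecture. The equivalences are between statements about all UC families: from a failure of one of the stronger statements we build a counterexample to Frankl's conjecture on a much larger ground set.

Our starting point is the linear programming treatment of Poonen's Theorem in Pulaj \cite{Pulaj}. There, a local configuration is shown not to force the conjecture by a Farkas certificate, which is a convex combination of UC families with small average frequencies. Poonen's proof realizes such a combination inside one family, at the price of auxiliary elements of frequency close to $1$. We give a condition under which no auxiliary elements are needed. Our construction arranges that a few generating classes outnumber all their unions. This counting principle is already present in Poonen's proof, and it is also used in \cite{Wang}, where it is credited to a block construction of Kahn.

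\section{Poonen's Theorem and Mixtures}
Logarithms are to base $2$, and $H$ denotes Shannon entropy. Write $[n]=\{1,\dots,n\}$, and let $\mathcal P([n])$ be its power set. For a family $\F$, let $U(\F)$ be the union of its members. Let $\F_i$ consist of the members containing $i$, and put $f_i(\F)=|\F_i|/|\F|$. We also write
\[
\F|_R=\{S\cap R : S\in\F\},\qquad \A\uplus\B=\{A\cup B : A\in\A,\ B\in\B\}.
\]
The operation $\uplus$ is commutative and associative, and $\B\uplus\B=\B$ when $\B$ is UC. The next theorem motivates our construction, although our proofs do not depend on it.

\begin{thrm}[Poonen 1992]\label{poonen}
Let $\A$ be UC, with $\emptyset\in\A$ and $U(\A)=[n]$. The following are equivalent.
\begin{enumerate}
\item Every UC family containing $\A$ has an element of $[n]$ of frequency at least $1/2$.
\item There are $y_1,\dots,y_n\ge0$ with sum $1$ such that $\sum_i y_if_i(\B)\ge1/2$ for every UC family $\B\subseteq\mathcal P([n])$ with $\B\uplus\A=\B$.
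\end{enumerate}
\end{thrm}

By Farkas' Lemma, the second statement fails exactly when some probability distribution on these families $\B$ gives every element an expected frequency below $1/2$. We study such distributions on their own.

\begin{definition}
A \emph{mixture} on $[n]$ is a random variable $\bB$ whose values are UC subfamilies of $\mathcal P([n])$. Families with one member, including $\{\emptyset\}$, are allowed. For independent copies $\bB^1,\bB^2,\dots$ of $\bB$, put
\[
h_t(\bB)=\E\log|\bB^1\uplus\dots\uplus\bB^t|.
\]
The mixture is \emph{contracting} if $\sup_{t\ge2}h_t(\bB)<h_1(\bB)$.
\end{definition}

\subsection{From Mixtures to Families}

\begin{thrm}\label{mix}
Let $\bB$ be a contracting mixture on $[n]$, let $p=\max_i\E f_i(\bB)$, and let $\varepsilon>0$. Then there is a UC family $\F\ne\{\emptyset\}$ in which every element has frequency at most $p+\varepsilon$.
\end{thrm}

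\begin{proof}
Let $\bB$ take the values $\B^1,\dots,\B^r$ with probabilities $\lambda_1,\dots,\lambda_r$. Write $h_t=h_t(\bB)$ and $\eta=h_1-\sup_{t\ge2}h_t$, so that $0<\eta\le h_1$. Give a word $\sigma\in[r]^q$ the probability $\lambda(\sigma)=\prod_j\lambda_{\sigma(j)}$. Call $\sigma$ \emph{typical} if
\[
\frac1q\sum_{j=1}^q f_i(\B^{\sigma(j)})\le p+\frac\varepsilon2\qquad\text{for all }i\in[n].
\]
By the law of large numbers, we may fix $q\ge2$ so that the atypical words have total probability at most $\eta/(2n)$.

Let $N$ be a large integer. For each typical $\sigma$, take $\lfloor N\lambda(\sigma)\rfloor$ copies of $[n]$, called \emph{blocks of type} $\sigma$. The ground set is the disjoint union of all the blocks. For nonempty $I\subseteq[q]$, let $\T^I$ consist of the sets whose trace on each block, of type $\sigma$ say, belongs to $\biguplus_{j\in I}\B^{\sigma(j)}$. Working block by block gives $\T^I\uplus\T^J=\T^{I\cup J}$. Therefore
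\[
\F=\bigcup_{\emptyset\ne I\subseteq[q]}\T^I
\]
is UC. Its parts have sizes given by
\[
\log|\T^I|=\sum_{\sigma\text{ typical}}\lfloor N\lambda(\sigma)\rfloor\,\log\Big|\biguplus_{j\in I}\B^{\sigma(j)}\Big|,
\]
and each logarithm on the right lies in $[0,n]$.

Permuting the positions of a word preserves its probability and its typicality. Hence the $q$ families $\T^{\{j\}}$ have a common size $M$, and
\[
\log M\ge N(h_1-\eta/2)-nr^q.
\]
In particular $\F\neq\{\emptyset\}$ for large $N$. For $|I|\ge2$ we have $\log|\T^I|\le Nh_{|I|}\le N(h_1-\eta)$. Thus $|\T^I|\le\delta M$ for all such $I$, where $\delta=2^{nr^q-N\eta/2}$.

Since $S=S\cup S$, we have $\T^{\{j\}}\cap\T^{\{k\}}\subseteq\T^{\{j,k\}}$. It follows that $|\F|\ge qM-q^2\delta M$. The copy of $i$ in a block of type $\sigma$ has frequency $f_i(\B^{\sigma(j)})$ in $\T^{\{j\}}$. So it lies in at most
\[
qM(p+\varepsilon/2)+2^q\delta M
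\]
members of $\F$. As $q$ is fixed and $\delta\to0$ when $N\to\infty$, every frequency is at most $p+\varepsilon$ for large $N$.
\end{proof}

\section{Valid Inequalities for Mixtures}
If Frankl's conjecture is true, Theorem~\ref{mix} rules out contracting mixtures with $p<1/2$. By diluting an arbitrary mixture with one-member families, we turn this into an inequality for all mixtures.

\begin{thrm}\label{union}
Assume Frankl's conjecture. Let $\bB,\bB'$ be independent copies of a mixture on $[n]$. Let $R$ be a random subset of $[n]$, independent of $\bB$, with $\PP(i\in R)\ge\E f_i(\bB)$ for all $i$. Then
\begin{equation}\label{main}
\E\log|\bB\uplus\bB'|+2\,\E\log\big|\bB|_R\big|\ \ge\ 2\,\E\log|\bB|.
\end{equation}
\end{thrm}

\begin{proof}
Denote the three expectations in \eqref{main}, in order, by $A$, $C$ and $L$. Suppose that $A+2C<2L$, so that $L>0$. Let $\gamma=1/40$ and $0<\eta\le1/40$. Define a mixture by choosing one of four options:
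\[
\bC=\begin{cases}
\bB&\text{with probability }\gamma,\\
\{[n]\setminus R\}&\text{with probability }\gamma,\\
\{[n]\}&\text{with probability }1/2-\gamma-\eta,\\
\{\emptyset\}&\text{with probability }1/2-\gamma+\eta.
\end{cases}
\]
For every $i$,
\[
\E f_i(\bC)=\gamma\,\E f_i(\bB)+\gamma\,\PP(i\notin R)+\tfrac12-\gamma-\eta\le\tfrac12-\eta.
\]

We check that $\bC$ is contracting. Only the first option can have more than one member, so $h_1(\bC)=\gamma L$. For any family $\B$ on $[n]$, the family $\B\uplus\{[n]\setminus R\}$ has the same size as $\B|_R$, and $\B\uplus\{[n]\}$ has one member. Therefore
\[
h_2(\bC)=\gamma^2A+2\gamma^2C+2\gamma(\tfrac12-\gamma+\eta)L
=h_1(\bC)+\gamma^2(A+2C-2L)+2\gamma\eta L.
\]
Fix $\eta$ small enough that $h_2(\bC)<h_1(\bC)$.

Now let $t\ge3$. The size of $\bC^1\uplus\dots\uplus\bC^t$ is at most $\prod_j|\bC^j|$, and it equals $1$ if some copy chooses the third option. So its logarithm is at most the sum of $\log|\bC^j|$ over those $j$ for which no other copy chooses that option. By independence,
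\[
h_t(\bC)\le t\,(\tfrac12+\gamma+\eta)^{t-1}h_1(\bC)\le t\,(0.55)^{t-1}h_1(\bC)\le0.91\,h_1(\bC).
\]
Thus $\bC$ is contracting. Theorem~\ref{mix} with $\varepsilon=\eta/2$ now gives a counterexample to Frankl's conjecture.
\end{proof}

\begin{cor}\label{uniform}
Assume Frankl's conjecture. Let $K\subseteq[n]$ and $p\in[0,1]$. Let $\bB$ be a mixture on $[n]$ such that $\bB|_K$ always has one member and $\E f_i(\bB)\le p$ for all $i\notin K$. Then
\[
\E\log|\bB\uplus\bB'|\ge2(1-p)\,\E\log|\bB|.
\]
\end{cor}

\begin{proof}
In Theorem~\ref{union}, let $R=[n]$ with probability $p$ and $R=K$ otherwise. Then $\E\log\big|\bB|_R\big|=p\,\E\log|\bB|$.
\end{proof}

A single family gives rise to a mixture when we reveal part of a random member. Given $\F$ and $K$, write $\F[T]=\{S\in\F:S\cap K=T\}$ for $T\subseteq K$.

\begin{cor}\label{cells}
Assume Frankl's conjecture. Let $\F\subseteq\mathcal P([n])$ be UC, let $K\subseteq[n]$ and $p\in[0,1]$, and suppose that $f_i(\F)\le p$ for all $i\notin K$. If $X,Y$ are independent uniformly random members of $\F$, then
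\[
\E\log\big|\F[(X\cup Y)\cap K]\big|\ge2(1-p)\,\E\log\big|\F[X\cap K]\big|.
\]
\end{cor}

\begin{proof}
Every nonempty $\F[T]$ is UC, and the mixture $\bB=\F[X\cap K]$ satisfies $\E f_i(\bB)=f_i(\F)$. Apply Corollary~\ref{uniform} and use $\F[T]\uplus\F[T']\subseteq\F[T\cup T']$.
\end{proof}

\section{Extremal Families}
A family $\F$ is \emph{separating} if $\F_i\ne\F_j$ for all distinct $i,j\in U(\F)$. Deleting duplicated elements makes any family separating without changing the other frequencies. The following conjecture is from \cite{Poonen}; see also \cite[Conjecture 4.1]{Bouchard}.

\begin{conj}[Poonen 1992]\label{pconj}
A separating UC family that is not a power set has an element of frequency strictly greater than $1/2$.
\end{conj}

Call a UC family $\F\ne\{\emptyset\}$ \emph{tight} if all of its frequencies are at most $1/2$. We determine the frequencies in a tight family, and then the correlations between pairs of elements.

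\begin{prop}\label{half}
Assume Frankl's conjecture. If $\F$ is tight, then every element of $U(\F)$ has frequency exactly $1/2$.
\end{prop}

\begin{proof}
Let $U(\F)=[n]$ and $W=\{i:f_i(\F)=1/2\}$. Suppose that $W\ne[n]$, and let $p<1/2$ be the largest frequency outside $W$. Apply Theorem~\ref{union} to the constant mixture $\F$, with $R$ equal to $[n]$, $W$, $\emptyset$ with respective probabilities $p$, $1/2-p$, $1/2$. This gives
\[
2p\log|\F|+(1-2p)\log\big|\F|_W\big|\ge\log|\F|.
\]
Hence $S\mapsto S\cap W$ is injective on $\F$.

Take $z\in[n]\setminus W$. Some member omits $z$; let $Z$ be the union of all members that do. Then $Z$ and $[n]$ are distinct members of $\F$, so by injectivity there is $w\in W\setminus Z$. Every member that omits $z$ is contained in $Z$, and so omits $w$. Thus $f_z(\F)\ge f_w(\F)=1/2$, a contradiction.
\end{proof}

\begin{prop}\label{pairs}
Assume Frankl's conjecture. Let $\F$ be tight and separating, and let $y,z\in U(\F)$ be distinct. Then each of the four subsets of $\{y,z\}$ is the trace of exactly $|\F|/4$ members of $\F$.
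\end{prop}

\begin{proof}
Put $K=\{y,z\}$. By Proposition~\ref{half}, the traces $\emptyset$ and $K$ occur in the same proportion $a$ of the members, and each of $\{y\}$ and $\{z\}$ occurs in the proportion $b=1/2-a$. We have $a>0$ because $U(\F)\in\F$, and $b>0$ because $\F$ is separating.

Let $X,Y$ be as in Corollary~\ref{cells}. The trace $X\cap K$ is a singleton with probability $1-2a$. The trace $(X\cup Y)\cap K$ is a singleton with probability $2(1/4-a^2)$. The first probability exceeds the second by $2(1/2-a)^2=2b^2$. So Corollary~\ref{cells} with $p=1/2$ reads
\[
2b^2(\log a-\log b)\ge0.
\]
Therefore $0<b\le1/4$.

Let $\mathcal G$ be the UC family of members that omit $y$. Then $f_z(\mathcal G)=2b\in(0,1/2]$. The same argument applies to every element other than $y$, so $\mathcal G$ is tight and $U(\mathcal G)=U(\F)\setminus\{y\}$. Proposition~\ref{half}, applied to $\mathcal G$, gives $2b=1/2$.
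\end{proof}

\begin{thrm}\label{extremal}
Conjecture~\ref{pconj} is equivalent to Frankl's conjecture.
\end{thrm}

\begin{proof}
Conjecture~\ref{pconj} implies Frankl's conjecture after duplicated elements are deleted. Conversely, assume Frankl's conjecture, and let $\F$ be tight and separating with $U(\F)=[n]$. We prove that $\F=\mathcal P([n])$ by induction on $n$. The case $n=1$ is immediate.

Let $n\ge2$, and let $\mathcal G$ consist of the members that omit $n$. By Propositions~\ref{half} and~\ref{pairs}, $\mathcal G$ is tight, $U(\mathcal G)=[n-1]$ and $|\mathcal G|=|\F|/2$.

Suppose that distinct $y,z\in[n-1]$ lie in the same members of $\mathcal G$. By Proposition~\ref{pairs}, exactly $|\F|/2$ members of $\F$ contain just one of $y$ and $z$. None of them is in $\mathcal G$, so they make up all of $\F\setminus\mathcal G$. But $[n]$ belongs to $\F\setminus\mathcal G$ and contains both elements, a contradiction.

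Hence $\mathcal G$ is separating. By induction $|\mathcal G|=2^{n-1}$, and so $|\F|=2^n$.
\end{proof}

\section{Several Frequent Elements}
Let $\varphi_k(\F)$ be the $k$th largest frequency in $\F$.

\begin{conj}[Das and Wu \cite{DW}]\label{dwconj}
For each fixed $k$, UC families satisfy $\varphi_k(\F)\ge1/2-o(1)$ as $|\F|\to\infty$.
\end{conj}

\begin{thrm}\label{kth}
Frankl's conjecture implies that every UC family with $m>2^{k-1}$ members satisfies
\[
\varphi_k(\F)\ge\frac12-\frac{k-1}{2(\log m-k+1)}.
\]
Moreover, Conjecture~\ref{dwconj} for any one value of $k$ is equivalent to Frankl's conjecture.
\end{thrm}

\begin{proof}
Apply Corollary~\ref{cells} with $K$ a set of $k-1$ most frequent elements and $p=\varphi_k(\F)$. Its left side is at most $\log m$, while
\[
\E\log\big|\F[X\cap K]\big|=\log m-H(X\cap K)\ge\log m-k+1.
\]
Thus $\log m\ge2(1-p)(\log m-k+1)$, which is the stated bound.

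Conversely, a counterexample to Frankl's conjecture has at least two members. Its Cartesian powers, taken on disjoint ground sets, are arbitrarily large and have the same maximum frequency. They violate Conjecture~\ref{dwconj} for every $k$.
\end{proof}

The examples in \cite{DW} have $\varphi_k=1/2-\frac12m^{-1/(k-1)}$. The next example shows that an error of order $1/\log m$ already occurs when $k=O(\log\log m)$.

\begin{prop}
There are UC families of arbitrarily large size $m$ that satisfy $\varphi_k\le1/2-1/(4\log m)$ for some $k\le2\log\log m+1$.
\end{prop}

\begin{proof}
Let $q=\binom{4j}{j}$, and introduce a new element $z_D$ for each $j$-subset $D$ of $[4j]$. Take all sets $([4j]\setminus D)\cup Z$ in which $D\subseteq[4j]$, $|D|\le j$, $Z$ is a set of new elements, and $z_D\notin Z$ whenever $|D|=j$. This family is UC, because two distinct $j$-sets meet in fewer than $j$ elements.

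The ratio $\binom{4j}{i-1}/\binom{4j}{i}$ is below $1/3$ for $1\le i\le j$, so $\sum_{i<j}\binom{4j}{i}<q/2$. Hence $2^q\le m\le q2^q$. Each new element lies in exactly $(m-2^{q-1})/2$ members, so its frequency is at most $1/2-1/(4q)\le1/2-1/(4\log m)$. Take $k=4j+1$, and note that $4^j\le q\le\log m$.
\end{proof}

We turn to sets of elements. For a UC family $\F$ with $U(\F)=[n]$, call $K\subseteq[n]$ \emph{abundant} if at least as many members contain $K$ as are disjoint from $K$. Frankl's conjecture asks for an abundant set of size $1$. The existence of one of size $2$ is the abundant pairs conjecture of \cite{Polymath}. Bouchard \cite{Bouchard} conjectured that every size occurs, and proved this for sizes at least $n-\lceil n/3\rceil$. We state his Question~2.5 in its form for all families.

\begin{quest}[Bouchard 2023]\label{bq}
Does Frankl's conjecture imply that every UC family with $U(\F)=[n]$ has an abundant set of each size $1,\dots,n$?
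\end{quest}

\begin{thrm}\label{chain}
Assume Frankl's conjecture, and let $\F$ be UC with $U(\F)=[n]$. For every abundant set $K\ne[n]$ there is $y\in[n]\setminus K$ such that $K\cup\{y\}$ is abundant. Since $\emptyset$ is abundant, the answer to Question~\ref{bq} is yes.
\end{thrm}

\begin{proof}
Let $\A$ consist of the members that contain $K$, and $\B$ of the members disjoint from $K$. Put $\rho=|\B|/|\A|\le1$. Suppose that no $y$ works, that is,
\begin{equation}\label{fail}
|\A_y|+|\B_y|<|\B|\qquad\text{for all }y\in[n]\setminus K.
\end{equation}
The family $\{S\setminus K:S\in\A\}$ is UC and contains the nonempty set $[n]\setminus K$. Frankl's conjecture gives $y\notin K$ with $|\A_y|\ge|\A|/2$, so $\rho>1/2$. Since $|\A_y|\geq1$, we also get $|\A|\ge|\B|\ge2$.

Let $s=\rho/(1+\rho)$. Let $\bB$ equal $\B$ with probability $s$, and $\A$ otherwise. For $y\notin K$, inequality \eqref{fail} gives
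\[
\E f_y(\bB)=\frac{|\A_y|+|\B_y|}{|\A|+|\B|}<s.
\]
Write $\ell=\log|\A|$ and $d=\log(1/\rho)$. Then $\E\log|\bB|=\ell-sd>0$. As $\A\uplus\B\subseteq\A$, we have $\E\log|\bB\uplus\bB'|\le\ell-s^2d$. Corollary~\ref{uniform}, applied with some $p<s$, yields
\[
\ell-s^2d>2(1-s)(\ell-sd).
\]
In terms of $\rho$, this says
\[
(1-\rho)\,\ell<\frac{2-\rho}{1+\rho}\,\rho\log\frac1\rho .
\]
For $\rho=1$ both sides vanish, which is impossible. So $1/2<\rho<1$, and therefore $|\A|\ge3$. In this range the right side is at most $\rho\log(1/\rho)\le(1-\rho)/\ln2$. We obtain $\ell<1/\ln2<\log3$, a contradiction.
\end{proof}

\subsection{A Counterexample for Families Covered by Two Elements}
The following is Conjecture~3.3 of \cite{Bouchard}, where it is shown to imply Frankl's conjecture.

\begin{conj}[Bouchard 2023]\label{bconj}
Let $y$ be a most frequent element of a UC family $\F$. If $\F=\F_y\cup\F_z$ for some element $z$, then $f_y(\F)\ge2/3$.
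\end{conj}

An explicit version of the construction in Theorem~\ref{mix} shows that $2/3$ cannot be replaced by any constant above $1/2$. No conjecture is assumed here.

\begin{thrm}\label{counter}
For every $r\ge4$ there is a UC family $\F$ with $\F=\F_y\cup\F_z$, in which $y$ is the unique most frequent element and
\[
f_y(\F)\le\frac12+\frac5{8r}<\frac23.
\]
In particular, Conjecture~\ref{bconj} is false.
\end{thrm}

\begin{proof}
Let $N=2r+2$. The ground set consists of $y$, $z$, and all triples $(j,J,u)$ with $J\subseteq[2r]$, $|J|=r$, $j\in[2r]\setminus J$ and $u\in[N]$. For nonempty $I\subseteq[2r]$, let $\T^I$ be the family of all sets obeying the following rules.
\begin{itemize}
\item The triple $(j,J,u)$ is present if $I\cap J\ne\emptyset$. It is optional if $I\cap J=\emptyset$ and $j\in I$. Otherwise it is absent.
\item The element $y$ is present exactly when $I\cap[r+1]\neq\emptyset$, and $z$ is present exactly when $I\not\subseteq[r+1]$.
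\end{itemize}
Then $\T^I\uplus\T^{I'}=\T^{I\cup I'}$. So $\F=\bigcup_I\T^I$ is UC, and each of its members contains $y$ or $z$.

If $|I|=t$, then $\log|\T^I|=Ng(t)$, where $g(t)=t\binom{2r-t}{r}$. For $1\le t\le r$,
\[
\frac{g(t+1)}{g(t)}=\frac{t+1}{t}\cdot\frac{r-t}{2r-t}<1,
\]
and $g(t)=0$ for $t>r$. Hence $g(t)\le g(1)-1$ for $t\ge2$. With $M=2^{Ng(1)}$, the families $\T^I$ with $|I|\ge2$ have at most $2^{2r-N}M=M/4$ members in total.

The $2r$ families $\T^{\{i\}}$ have size $M$. They are pairwise disjoint, since for $i\ne k$ some triple has $i\in J$ and $k\notin J\cup\{j\}$. Thus $|\F|\ge2rM$ and
\[
(r+1)M\le|\F_y|\le(r+\tfrac54)M.
\]
Each triple is present in $r$ of these families, optional in one, and absent from the rest. So it lies in at most $(r+\frac12+\frac14)M$ members of $\F$. Finally, $z$ lies in at most $(r-1+\frac14)M$ members. Both bounds are smaller than $|\F_y|$.
\end{proof}

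\section{Weights and Couplings}
Let $\A$ be UC. A function $w:\A\to\mathbb R_{\ge0}$ is \emph{monotone} if $w(S)\le w(T)$ whenever $S\subseteq T$. An \emph{up-set} of $\A$ is a nonempty subfamily with a monotone indicator function. When $\emptyset\in\A$, the up-sets are exactly the families $\B$ in Theorem~\ref{poonen} that are contained in $\A$.

For $c=1/2$, the second statement below is the weighted conjecture of \cite{Polymath}. The third asks for a solution of a subsystem of Poonen's inequalities. The fourth is the statement that the dependent couplings of \cite{Sawin,Yu,Cambie,Liu} aim at.

\begin{thrm}\label{weights}
For each $c\in(0,1]$ the following are equivalent. In the first three statements, $\A\ne\{\emptyset\}$ ranges over all UC families and $U(\A)=[n]$.
\begin{enumerate}
\item Some element has frequency at least $c$ in $\A$.
\item For every nonzero monotone $w$ on $\A$, some $i\in[n]$ satisfies
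\[
\sum_{S\in\A_i}w(S)\ge c\sum_{S\in\A}w(S).
\]
\item There are $y_1,\dots,y_n\ge0$ with sum $1$ such that $\sum_iy_if_i(\U)\ge c$ for every up-set $\U$ of $\A$.
\item Let $\mu$ be any distribution on the subsets of a finite set, not concentrated on $\emptyset$, under which each element has probability less than $c$. Then there are jointly distributed $X,Y$, each with law $\mu$, such that $H(X\cup Y)>H(X)$.
\end{enumerate}
\end{thrm}

\begin{proof}
$(1)\Rightarrow(2)$. Decompose $w$ into level sets as $w=\sum_{j=1}^ra_j\mathbf 1_{\U^j}$, with $a_j>0$ and up-sets $\U^1\supsetneq\dots\supsetneq\U^r$. Each up-set is UC and contains $[n]$. If $r=1$, apply (1) to $\U^1$.

Otherwise, let $\bB=\U^j$ with probability proportional to $a_j|\U^j|$. Then $\E f_i(\bB)$ is the proportion of the weight carried by the sets containing $i$. Since $\U^j\uplus\U^k\subseteq\U^j\cap\U^k$ and $|\bB|$ is not constant, for all $t\ge2$ we have
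\[
h_t(\bB)\le\E\min\{\log|\bB|,\log|\bB'|\}<h_1(\bB).
\]
So $\bB$ is contracting. Theorem~\ref{mix} and (1) give $\max_i\E f_i(\bB)+\varepsilon\ge c$ for every $\varepsilon>0$.

$(2)\Rightarrow(3)$. If the system is infeasible, Farkas' Lemma gives a probability vector $(\lambda_\U)$ on the up-sets with $\sum_\U\lambda_\U f_i(\U)<c$ for every $i$. The monotone function $w=\sum_\U\lambda_\U\mathbf 1_\U/|\U|$ then violates (2).

$(3)\Rightarrow(1)$. Take $\U=\A$.

$(2)\Rightarrow(4)$. Suppose that no coupling increases the entropy. Let $S\ne T$ be in the support $\A$ of $\mu$. Start from the coupling $X=Y$. Remove a small mass $\varepsilon$ from each of $(S,S)$ and $(T,T)$, and add it to each of $(S,T)$ and $(T,S)$. Both marginals are still $\mu$, and $X\cup Y$ has law
\[
\mu+\varepsilon(2\delta_{S\cup T}-\delta_S-\delta_T).
\]
If $S\cup T\notin\A$, the entropy changes by $2\varepsilon\log(1/\varepsilon)+O(\varepsilon)$, which is positive for small $\varepsilon$. Hence $\A$ is UC. If $S\subset T$, the entropy changes by $\varepsilon\log(\mu(S)/\mu(T))+O(\varepsilon^2)$, so $\mu(S)\le\mu(T)$. Thus $\mu$ is monotone on $\A\neq\{\emptyset\}$. By (2) some element has probability at least $c$, a contradiction.

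$(4)\Rightarrow(1)$. This is Gilmer's observation \cite{Gilmer}. If $\mu$ is uniform on $\A$, then $X\cup Y\in\A$ for every coupling, so $H(X\cup Y)\le\log|\A|=H(X)$.
\end{proof}

All four statements therefore hold for every constant for which the first is known, now or in the future.

\section*{Conclusion}
A contracting mixture of UC families can be replaced by one UC family at an arbitrarily small cost in frequency. Through this replacement, Frankl's conjecture implies its own equality case, its version for monotone weights, its entropy formulation, and the conjectures of Das and Wu and of Bouchard on several frequent elements. Two directions remain.
\begin{itemize}
\item A counterexample to Frankl's conjecture need not be found directly. It suffices to find a mixture that violates \eqref{main}, or a Farkas certificate against the third statement of Theorem~\ref{weights} with $c=1/2$. These may exist on a much smaller ground set than the family they produce.
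\item Poonen \cite{Poonen} also made conjectures about families with exactly one element of frequency at least $1/2$; see \cite{KPT}. We have not been able to deduce these from Frankl's conjecture.
\end{itemize}

\end{document}
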